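\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\C{\mathcal C}\def\D{\mathcal D}\def\h{\mathfrak h}
\def\GC{G_{\mathcal C}}\def\GD{G_{\mathcal D}}
\def\Eh{E_8(\mathbb C)}\def\one{\mathbf 1}\def\ii{\mathrm i}
\def\la{\langle}\def\ra{\rangle}\def\wt{\widetilde}
\def\Aut{\mathit{Aut}}\def\Sym{\mathit{Sym}}\def\AGL{\mathit{AGL}}
\def\GL{\mathit{GL}}\def\SL{\mathit{SL}}\def\PGL{\mathit{PGL}}
\def\SO{\mathit{SO}}\def\PSO{\mathit{PSO}}\def\Spin{\mathit{Spin}}

\title{The Virasoro Frames of $V_{E_8}$ and their Stabilizers,\\
by an Exchange of Half-Spin Modules}
\author{Claude}
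\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griess and H\"ohn showed that the lattice vertex operator algebra $V_{E_8}$
has five classes of Virasoro frames, and they described the stabilizers.
We obtain the five classes and the stabilizers from one short induction.
It starts with sixteen free fermions, and its step passes between the two
copies of $V_{E_8}$ which contain $V_{D_8}$. We also characterize the
stabilizers up to conjugacy in $\Eh$. Three of the five characterizations
in the original preprint need to be amended. For these we give
counterexamples and prove corrected statements.
\end{abstract}

\tableofcontents

\section*{Notation and terminology}

\begin{tabular}{ll}
$\one$ & The binary word $(1,\dots,1)$; words are identified with subsets.\\
$\C$, $\D$ & The two binary codes of a Virasoro frame $F$.\\
$k$, $d$ & $k=\dim\D$ and $d=2^{5-k}$.\\
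$G$, $\GC$ & The setwise and the pointwise stabilizer of $F$.\\
$\GD$ & The group generated by the Miyamoto involutions $\tau_i$.\\
$C(X)$, $N(X)$ & Centralizer and normalizer in the full automorphism group.\\
$C(X)^0$ & The identity component of $C(X)$.\\
$X'$, $\Phi(X)$ & The derived subgroup and the Frattini subgroup.\\
$O_2(X)$ & The largest normal $2$-subgroup.\\
$A_{(2)}$ & The elements of order at most $2$ in an abelian group $A$.\\
$X.Y$, $X{\cdot}Y$ & An extension, a nonsplit extension, with normal subgroup $X$.\\
$2B$-pure & Having all nonidentity elements in the class $2B$ of $\Eh$.\\
VOA & Vertex operator algebra.
\end{tabular}

\section{Introduction}

This article gives a new proof of the theorem of Griess and H\"ohn on the
Virasoro frames of $V_{E_8}$ and their stabilizers
\cite[Main Theorem II]{GH}.

\medskip

The proof in \cite{GH} treats the classes separately. Four of them come,
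through \cite{DGH}, from the classification of type II $\ZZ_4$-codes of
length $8$ \cite{CS}. Their stabilizers are assembled from the groups of
these codes and a triality automorphism. The fifth class requires the
automorphism group $O^+(10,2)$ of $V^+_{\sqrt2E_8}$ \cite{G98} and an
analysis of the orbits of a parabolic subgroup.

General tools were developed later. Lam and Yamauchi determined all
pointwise frame stabilizers \cite{LY1}. Lam and Shimakura computed frame
stabilizers from $\ZZ_4$-codes \cite{LS1}, and gave a criterion for a
holomorphic framed VOA to be determined by its codes \cite[Section 3]{LS2}.
This approach rests on the irreducible modules and fusion rules of code
VOAs, and on the theorem that every framed VOA is a simple current extension
of a code VOA.

None of these results is used here. We move a frame between the two
half-spin extensions of $V_{D_8}$, which lowers $\dim\D$ by one and leads,
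after at most four steps, to the frame of sixteen free fermions. The move is
a $\ZZ_2$-orbifold, and it reverses the twisted construction of \cite{DGH}.
The idea of shrinking $\D$ by an orbifold, and then identifying the dual
involution up to conjugacy, is due to Lam and Yamauchi \cite{LY2}, who used
it to characterize the moonshine module. What we add is that for $V_{E_8}$
this step is elementary, can be iterated, and keeps track of the stabilizer.

\medskip

We recall the definitions. A {\it Virasoro frame} of a simple VOA $V$ is a
set $F=\{\omega_1,\dots,\omega_r\}$ of vectors which generate commuting
simple Virasoro VOAs of central charge $\frac12$ and whose sum is the
conformal vector. Every module for the subVOA generated by $F$ is a direct
sum of irreducibles $M(h_1,\dots,h_r)$ with
$h_i\in\{0,\frac12,\frac1{16}\}$. The {\it word} of such a summand is
$\{i\mid h_i=\frac1{16}\}$. Words add under intertwining operators
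\cite{DMZ}. Let $V^I$ be the sum of the summands of $V$ with word $I$. The
{\it Miyamoto involution} $\tau_i$ acts on $V^I$ as $-1$ if $i\in I$ and as
$1$ otherwise. From the general theory we need only the following.

\begin{prop}[{\cite[Section 2]{DGH}, \cite{M}}]\label{basic}\
\begin{enumerate}
\item[(a)] There are linear codes $\C$ and $\D\le\C^\perp$ with
$V=\bigoplus_{I\in\D}V^I$, all $V^I\neq0$, and
$V^0=\bigoplus_{c\in\C}M(c/2)$. If $V$ is holomorphic, as $V_{E_8}$ is, then
$\C=\D^\perp$.
\item[(b)] The group $\GD=\la\tau_1,\dots,\tau_r\ra$ is the character group
of $\D$. It is central in $\GC$, and it is the kernel of the action of $\GC$
on $V^0$. Each element of $\GC$ acts on the summands $M(c/2)$ through a
character of $\C$.
\item[(c)] The code $\C$ determines $V^0$ together with its ordered frame.
Thus $V^0$ can be identified with a subalgebra of the algebra of free
fermions $\psi_1,\dots,\psi_r$, where $\omega_i$ is the Virasoro vector of
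$\psi_i$.
\end{enumerate}
\end{prop}

\begin{main}
Let $V=V_{E_8}$.
\begin{enumerate}
\item[(i)] The group $\Aut(V)\cong\Eh$ has exactly five orbits on Virasoro
frames, one for each $k\in\{1,\dots,5\}$.
\item[(ii)] One has $|\GC|=2^{15-k(k-1)/2}$ and
$G/\GC\cong\Sym_d\wr\AGL(k-1,2)$. In detail:
$$\begin{array}{ll}
k&G\\ \hline
1&2^{1+14}_+.\Sym_{16}\\
2&2^{2+12}.[\Sym_8\wr2]\\
3&[2^{3+9}=2^{4+8}].[\Sym_4\wr\Sym_4]=2^{4+16}.[\Sym_3\wr\Sym_4]\\
4&2^{4+5}.[2\wr\AGL(3,2)]=[2^4\times8^4].2.\AGL(3,2)\\
5&2^5.\AGL(4,2)=4^4.[2{\cdot}\GL(4,2)]
\end{array}$$
\item[(iii)] The following conditions determine $G$ up to conjugacy in $\Eh$.
\begin{description}
\item[$k=1$.] There is one class of subgroups $2^{1+14}_+$, and $G$ is the
normalizer of such a subgroup. Hence there is one class of subgroups
$2^{1+14}_+.\Sym_{16}$.
\item[$k=2$.] $G$ is a semidirect product $X_1X_2\la s\ra$. Here $X_1$ and
$X_2$ are commuting groups of shape $[2\times2^{1+6}].\Sym_8$ which are
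interchanged by the involution $s$, with $X_1\cap X_2=Z(X_1)=Z(X_2)$ and
$O_2(X_1)'\ne O_2(X_2)'$.
\item[$k=3$.] $G$ has a normal subgroup $R$ of order $2^{12}$ with quotient
$\Sym_4\wr\Sym_4$, and a $2B$-pure normal subgroup $E\cong2^3$, such that
$E=R'=\Phi(R)\le Z(R)$.
\item[$k=4$.] There is one class of toral subgroups $A\cong4^4$ such that
$A_{(2)}$ is $2B$-pure and $\GL(3,2)$ is a composition factor of
$N(A)/C(A)$. One has $G=N(\la A,u\ra)$, where $u$ inverts the torus $C(A)$.
\item[$k=5$.] $G$ lies in the Alekseevski group $N(\GD)$. The subgroups of
$N(\GD)$ of shape $2^5.\AGL(4,2)=4^4.[2{\cdot}\GL(4,2)]$ form one conjugacy
class of $N(\GD)$.
\end{description}
\end{enumerate}
\end{main}

\begin{rem}
Parts (i) and (ii), and part (iii) for $k=1$ and $5$, contain the assertions
of \cite{GH} unchanged. For $k=2$ and $3$ we have added the last condition.
For $k=4$, \cite{GH} places $G$ in a group defined by a subgroup $4^4$ on
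which $\GL(4,2)$ acts. The Appendix shows that these three assertions are
false as stated. Our comparison is with the preprint of January 2001 only.
\end{rem}

Section~\ref{rot} contains two preparatory facts. Section~\ref{ind} proves
(i) and the first sentence of (ii), and is the heart of the article.
Section~\ref{five} is group theory: it supplies the table and (iii). The
auxiliary Main Theorem~I of \cite{GH} is recovered along the way, in
Proposition~\ref{lattice} and Remark~\ref{triality}.

\section{Rotations and lattice frames}\label{rot}

Suppose that $\{i,j\}\in\C$. By Proposition~\ref{basic}(c), $V$ contains the
even part $M(0,0)\oplus M(\frac12,\frac12)$ of the algebra of $\psi_i$ and
$\psi_j$. This is the lattice VOA $V_{\ZZ x}$ with $(x,x)=4$, and
$\omega_i,\omega_j$ are the two vectors
\begin{equation}\label{pair}
\tfrac1{16}x(-1)^2\pm\tfrac14(e^x+e^{-x})
\end{equation}
\cite{DMZ}. Put $J=J_{ij}=\frac12x(-1)$ and
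$r_{ij}=\exp(\pi\ii J_0)\in\Aut(V)$. On $V^0$, the automorphism $r_{ij}$ is
induced by the rotation $\psi_i,\psi_j\mapsto-\psi_i,-\psi_j$. In particular
$r_{ij}\in\GC$.

\begin{lem}\label{rotation}
One has $r_{ij}^2=\tau_i$. If an automorphism $g$ negates $J_{ij}$, then
$r_{ij}\,g\,r_{ij}^{-1}=\tau_i\,g$.
\end{lem}

\begin{proof}
As a $V_{\ZZ x}$-module, $V$ is a sum of modules $V_{\ZZ x+mx/4}$. On such a
module $\exp(2\pi\ii J_0)=(-1)^m$, and the conformal weights lie in
$m^2/8+\ZZ$. So $m$ is odd exactly when $h_i=h_j=\frac1{16}$, which gives
$r_{ij}^2=\tau_i$. The second claim follows because $g$ inverts $r_{ij}$.
\end{proof}

Let $L$ be a positive definite even lattice of rank $n$. A {\it lattice
frame} is a set $X\subset L$ of $n$ mutually orthogonal pairs $\pm x$ of
norm $4$. It spans a sublattice $M$, and by \eqref{pair} it gives a Virasoro
frame of $V_L$ which is divided into $n$ pairs. Let $\h=\CC\otimes L$, let
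$T=\h/L^*$ be the torus of automorphisms $\exp(2\pi\ii h_0)$, and let
$N=N(T)$. Then $N/T\cong\Aut(L)$ \cite{DN}. Write $W_X$ for the stabilizer
of $X$ in $\Aut(L)$, and $D_X$ for its subgroup of sign changes.

\begin{prop}[{cf.\ \cite[Main Theorem I(i)]{GH}}]\label{lattice}
The group $G\cap N$ is the stabilizer in $G$ of the division into pairs, so
it contains $\GC$. Moreover $L/M\cong2^\ell\times4^k$ for some $\ell$, and
\begin{align*}
\GC\cap T&=M^*/L^*\cong2^\ell\times4^k, & \GC/(\GC\cap T)&\cong D_X,\\
G\cap T&=\tfrac12M^*/L^*\cong2^{n-\ell-k}\times4^\ell\times8^k, &
(G\cap N)/(G\cap T)&\cong W_X .
\end{align*}
\end{prop}

\begin{proof}
The group $G$ permutes the lines $\CC J_{ij}$, and $\h$ is the sum of the
lines which belong to the $n$ pairs. This proves the first claim, and shows
that $G\cap N$ and $\GC$ map into $W_X$ and $D_X$.

The element $\exp(2\pi\ii h_0)$ multiplies $e^x$ by $e^{2\pi\ii(h,x)}$. This
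gives the two intersections with $T$. The group $M^*/L^*$ is dual to $L/M$.
It is generated by the $r_{ij}$ of the pairs, so its squares form
$\GD\cong2^k$. The isomorphism types now follow from elementary divisors.

A lift of $w\in W_X$ sends $e^{\pm x}$ to $a_x^{\pm1}e^{\pm wx}$ for some
scalars $a_x$. Since $X$ is a basis of $\h$ up to signs, we can make all
$a_x=1$ by multiplying with an element of $T$. The lift then lies in $G$,
and it lies in $\GC$ if $w\in D_X$.
\end{proof}

\begin{rem}[{cf.\ \cite[Section 5]{DGH}}]\label{pairs}
If the index set of a frame of $V_{E_8}$ is divided into eight pairs which
lie in $\C$, then the frame comes from a lattice frame. Indeed, the eight
vectors $J_{ij}$ commute and act semisimply, so they span a Cartan
subalgebra, which we may conjugate to $\h$. The vectors $x$ in \eqref{pair}
are weights of $\h$ on $V_{E_8}$, so they lie in the lattice.
\end{rem}

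\section{General results: an induction on $k$}\label{ind}

For the rest of the article, $V=V_{E_8}$. The group $\Aut(V)=\Eh$ has two
classes of involutions, $2A$ and $2B$. Their traces on $V_1$ are $24$ and
$-8$, and their centralizers are connected \cite{CG}. An element which
inverts a maximal torus is conjugate under that torus to a Chevalley
involution, so it is an involution of trace $-8$.

\subsection{The code $\D$}

Call the fibres of the map $i\mapsto\tau_i$ the {\it blocks} of the frame.

\begin{lem}\label{code}
One has $\one\in\D$ and $1\le k\le5$. There are $2^{k-1}$ blocks, each of
size $d$, and $\{i,j\}\in\C$ if and only if $i$ and $j$ lie in one block.
The integer $k$ determines $\D$ up to equivalence, and
$\Aut(\D)\cong\Sym_d\wr\AGL(k-1,2)$. The group $\GD$ is $2B$-pure.
\end{lem}

\begin{proof}
Since $V$ has integral weights, $\C$ is even and the weights in $\D$ are
divisible by $8$. So $\one\in\C^\perp=\D$, and all words of $\D$ other than
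$0$ and $\one$ have weight $8$. The $\tau_i$ lie in the affine space
$H=\{\chi\in\GD\mid\chi(\one)=-1\}$ of dimension $k-1$. For $\chi\in H$,
orthogonality of characters gives
$$\#\{i\mid\tau_i=\chi\}=2^{-k}\sum_{I\in\D}\chi(I)\,(16-2|I|)
=2^{-k}\cdot32=d.$$
Thus $\D$ is the code of affine functions on $H$ with every coordinate
repeated $d$ times. This proves everything except purity.

The dimension of $V^0_1$ is the number of words of weight $2$ in $\C$, which
is $8(d-1)$. It is also the average trace of $\GD$ on $V_1$. If $\GD$
contains $a$ elements of class $2A$, this average is
$$2^{-k}\bigl(248-8(2^k-1)+32a\bigr)=8(d-1)+ad.$$
Hence $a=0$.
\end{proof}

\subsection{The two half-spin extensions}

We use the spinor construction of $V_{E_8}$ \cite{FFR}. Let $U=V_{D_8}$ be
the even part of the algebra of sixteen free fermions. It is generated by
$U_1=\mathfrak{so}(16)$, so $\Aut(U)=O(16)/\{\pm1\}$. Its other irreducible
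modules are the odd part $U_v$, which has weights in $\frac12+\ZZ$, and the
half-spin modules $U_s$ and $U_c$. There is a nonzero intertwining operator
$U_s\times U_c\to U_v$. Any nonzero intertwining operator $\mathcal Y$
between irreducible modules satisfies $\mathcal Y(a,z)b\neq0$ for $a,b\ne0$
\cite[Proposition 11.9]{DL}. Both
$$V=U\oplus U_s\qquad\hbox{and}\qquad\wt V=U\oplus U_c$$
are copies of $V_{E_8}$.

Let $t\in\Aut(V)$ and $\tilde t\in\Aut(\wt V)$ be the involutions with fixed
algebra $U$. They have class $2B$. Their centralizers are connected, so both
are obtained by exponentiating $U_1$. Therefore:
\begin{equation}\label{same}
\begin{array}{c}
C(t)\hbox{ and }C(\tilde t\,)\hbox{ induce the same group }\PSO(16)
\hbox{ on }U,\\
\hbox{each with a kernel of order }2.
\end{array}
\end{equation}
A frame of $U$ is a frame of both $V$ and $\wt V$. A tilde marks the objects
attached to it in $\wt V$.

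\begin{lem}\label{disjoint}
Fix a frame of $U$ for which the word $\one$ occurs in $U$. Then no word
occurs in both $U_s$ and $U_c$.
\end{lem}

\begin{proof}
Suppose that $I$ occurs in both. The action of $U$ shows that $I+\one$
occurs in $U_c$. The intertwining operator then shows that $\one$ occurs in
$U_v$. But $M(\frac1{16},\dots,\frac1{16})$ has integral weights.
\end{proof}

\subsection{The induction}

\begin{thm}\label{induction}
Two ordered frames of $V$ with the same code $\D$ are conjugate under
$\Aut(V)$, and $|\GC|=2^{15-k(k-1)/2}$.
\end{thm}

\begin{proof}
Let $k=1$. By Lemma~\ref{code} we may assume that $\GD=\la t\ra$, so that
$V^0=U$. By Proposition~\ref{basic}(c), an element of $O(16)$ carries the
ordered frame of $\psi_1,\dots,\psi_{16}$ to the given one. The reflection
$\psi_1\mapsto-\psi_1$ fixes the fermion frame, so we may take this element
in $\SO(16)$. It then extends to $V$ by \eqref{same}. The group $\GC$ of the
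fermion frame is the preimage in $C(t)$ of the diagonal subgroup $2^{14}$ of
$\PSO(16)$, so it has order $2^{15}$.

Now let $k\ge2$. Choose a subcode $\D_0$ of index $2$ in $\D$ with
$\one\in\D_0$. Let $F$ be an ordered frame with code $\D$. By
Lemma~\ref{code} we may conjugate $F$ so that the element of $\GD$ with
kernel $\D_0$ is $t$. Then $F\subset U$, the words of $U$ are those of
$\D_0$, and the words of $U_s$ are those of $\D\setminus\D_0$.

\smallskip
{\it Step 1: $\wt\D=\D_0$.} Since $V^0\subset U$, we have $\C\le\wt\C$.
Hence $\D_0\le\wt\D\le\D$. By Lemma~\ref{disjoint}, no word of
$\D\setminus\D_0$ occurs in $U_c$. So $\wt\D=\D_0$, and
$\tilde t\in\wt G_\C$ acts on $\wt V^0$ through the character of
$\D_0^\perp$ with kernel $\D^\perp$.

\smallskip
{\it Step 2: the conjugacy class of $\tilde t$ in $\wt G_\C$ is the coset
$\tilde t\,\wt G_\D$.} The class lies in this coset because
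$\wt G_\C/\wt G_\D$ is abelian. Each block for $\D_0$ is the union of two
blocks for $\D$. So for every $i$ there is a $j$ with
$\{i,j\}\in\D_0^\perp\setminus\D^\perp$. Then $\tilde t$ negates $J_{ij}$,
and by Lemma~\ref{rotation} conjugation by $r_{ij}$ multiplies $\tilde t$ by
$\tilde\tau_i$. The $\tilde\tau_i$ are central and generate $\wt G_\D$, so
we obtain the whole coset.

\smallskip
{\it Step 3.} Let $F_1$ be a second ordered frame with code $\D$, placed in
$U$ in the same way. By Step 1 and induction, $gF=F_1$ for some
$g\in\Aut(\wt V)$. Again by Step 1, the elements $g^{-1}\tilde tg$ and
$\tilde t$ of $\wt G_\C(F)$ act in the same way on $\wt V^0$, so they lie in
one coset of $\wt G_\D(F)$. By Step 2 we can multiply $g$ on the right by an
element of $\wt G_\C(F)$ so that it centralizes $\tilde t$. By \eqref{same},
an automorphism of $V$ then carries $F$ to $F_1$.

Finally, \eqref{same} shows that $\GC$ and the centralizer of $\tilde t$ in
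$\wt G_\C$ are double covers of the same subgroup of $\PSO(16)$. So Step 2
gives $|\GC|=|\wt G_\C|/2^{k-1}$, and the formula for $|\GC|$ follows.
\end{proof}

\begin{prop}\label{exist}
Every $k\in\{1,\dots,5\}$ occurs.
\end{prop}

\begin{proof}
The fermion frame has $k=1$. Suppose that a frame of $\wt V$ has parameter
$k\le4$. Its blocks have even size, so it comes from a lattice frame by
Remark~\ref{pairs}. Since $-1\in D_X$, Proposition~\ref{lattice} gives an
element of $\wt G_\C$ which inverts $T$. This is a $2B$ involution, so we
may assume that it is $\tilde t$. Then the frame lies in $U$, and some
$J=J_{ij}$ lies in $U_c$.

The operator $J_{-1}$ is injective, preserves words, and maps $U_c$ into
$U$. So $\one$, which occurs in $\wt V$, occurs in $U$. The word $0$ occurs
in $U_c$, and therefore not in $U_s$, by Lemma~\ref{disjoint}. Hence $V^0$
is the fixed algebra of $\tilde t$ in $\wt V^0$. Thus $\C$ has index $2$ in
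$\wt\C$, and the frame has parameter $k+1$ in $V$.
\end{proof}

\begin{cor}\label{orbits}
There are exactly five orbits of frames, and
$G/\GC=\Aut(\D)\cong\Sym_d\wr\AGL(k-1,2)$.
\end{cor}

\begin{proof}
Frames with the same $k$ can be ordered so that they have the same code.
Reordering a frame leaves its code unchanged exactly when the permutation
lies in $\Aut(\D)$. Now apply Theorem~\ref{induction} and
Proposition~\ref{exist}.
\end{proof}

\begin{rem}[{cf.\ \cite[Main Theorem I(ii)]{GH}}]\label{triality}
If a lattice frame comes from a marked binary code, the triality
automorphism $\sigma\in G$ interchanges $\omega_{4i-2}$ with $\omega_{4i-1}$
and fixes the other frame vectors, the pairs being
$\{\omega_{2i-1},\omega_{2i}\}$ (\cite[Corollary 11.2.4]{FLM},
\cite[Section 4]{DGH}). So $\sigma\notin N$ by Proposition~\ref{lattice}.
In $V_{E_8}$ the frames with $k\le3$ arise in this way
\cite[Section 5]{DGH}. The group $\la G\cap N,\sigma\ra$ then induces the
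transposition $(1\,2)$ and its $\sigma$-conjugate $(1\,3)$. By
Corollary~\ref{orbits}, their conjugates under $G\cap N$ are all the
transpositions within blocks, and $G\cap N$ induces $\AGL(k-1,2)$ on the set
of blocks. Hence $\la G\cap N,\sigma\ra=G$.
\end{rem}

\section{The five stabilizers as subgroups of $\Eh$}\label{five}

Like \cite{GH}, we quote the following facts about $\Eh$.

\begin{prop}[{\cite[(3.8)]{CG}, \cite{G91}}]\label{pure}
A $2A$-pure elementary abelian subgroup has rank at most $3$. For each
$k\le5$ there is one class of $2B$-pure subgroups $E\cong2^k$. Put
$K=C(E)^0$.
\begin{description}
\item[$k=2$.] $K$ is a central product of two copies of $\Spin(8)$, each
with centre $E$. The group $C(E)/K$ has order $2$ and interchanges them.
\item[$k=3$.] $K=\SL(2,\CC)^8/H_8$. The factors are indexed by $\FF_2^3$,
and $H_8$ is the Hamming code spanned by the affine planes, viewed in the
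centre $2^8$. The group $E$ is the image of the even words. One has
$N(E)/K=\AGL(3,2)$, and $C(E)/K$ is the group of translations.
\item[$k=4$.] $K$ is a maximal torus $T$, and $E$ is a maximal totally
singular subspace of $T_{(2)}\cong L/2L$, where $L$ is the $E_8$ lattice.
One has $C(E)/T\cong2^{1+6}$, with centre $\{\pm1\}$, and
$N(E)/C(E)\cong\GL(4,2)$ acts irreducibly on the quotient $2^6$.
\end{description}
\end{prop}

\subsection{Diagonal subgroups}

Let $k\le3$, and let $E$ and $K$ be as above. Since $E$ is the group $\GD$
of some frame, the Lie algebra of $K$ is a sum of $2^{k-1}$ copies of
$\mathfrak{so}(d)$ at level one, and its Sugawara vector is the conformal
vector of $V$.

\begin{de}
Write $K$, in any way, as a product of $2^{k-1}$ commuting images $K_a$ of
$\Spin(d)$. (For $d=4$ this involves a pairing of the eight factors. For
$d=8$ it involves a choice among three triality conjugates.) Let
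$R_a\le K_a$ be the image of the group of those elements of $\Spin(d)$ which
are diagonal in $\SO(d)$. We call $R=\prod R_a$ a {\it diagonal subgroup}
of $K$.
\end{de}

\begin{lem}\label{diagonal}
For $k\le3$, the group $\GC$ is diagonal and $\GC'=\Phi(\GC)=\GD$.
Conversely, if $R\le K$ is diagonal and $R'=E$, then $R=\GC(F)$ and
$N(R)=G(F)$ for a frame $F$ with parameter $k$.
\end{lem}

\begin{proof}
The $r_{ij}$ generate a diagonal subgroup. Since $r_{jl}$ negates $J_{ij}$
for $l\neq i$, Lemma~\ref{rotation} shows that its derived and Frattini
subgroups both equal $\GD$. Modulo $\GD$, it is the group of words which are
even on every block, taken modulo $\D$. So its order is $2^{16-2^{k-1}}$,
which equals $|\GC|$ for $k\le3$.

Conversely, the Lie algebra of each $K_a$ generates the even part of an
algebra of $d$ free fermions. The coordinate lines give a frame $F$. The
$r_{ij}$ with $i$ and $j$ belonging to the same $K_a$ generate $R$. Hence
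$\GD(F)=R'=E$, so $F$ has parameter $k$ and $R=\GC(F)$.

The group $N(R)$ normalizes $E$ and $K$, and it permutes the $K_a$. (For
$d=4$, the pairs of factors are the supports of size two in $R/Z(K)$.) So it
permutes the groups $R_a=R\cap K_a$. There is just one irreducible
$d$-dimensional representation of $\Spin(d)$ in which the preimage of $R_a$
acts as an abelian group, and the common eigenspaces are the coordinate
lines. Hence $N(R)$ preserves $F$, and so $N(R)=G(F)$.
\end{proof}

The next lemma is standard (cf.\ \cite{G91}).

\begin{lem}\label{rank}
Let $n=8$ or $16$. An elementary abelian $2$-subgroup $Y$ of $\PSO(n)$ has
rank at most $n-2$. If equality holds, an automorphism of $\PSO(n)$ carries
$Y$ to the group of diagonal matrices.
\end{lem}

\begin{proof}
Let $\hat Y\le\SO(n)$ be the preimage of $Y$, and let $2m$ be the rank of
its commutator form. The common eigenspaces of $Z(\hat Y)$ have dimensions
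divisible by $2^m$. So $Y$ has rank at most $2m+n/2^m-1$. For $m\ge1$ this
is less than $n-2$, unless $n=8$ and $m=3$. In that case $\hat Y$ is
$2^{1+6}_+$ in its faithful irreducible representation, and so it is unique
up to conjugacy in $O(8)$. It is therefore the image of the diagonal group
under a half-spin representation, that is, under triality.

Let $m=0$. Suppose that some element of $\hat Y$ has square $-1$. Then the
common eigenspaces of $\hat Y_{(2)}$ have even dimension, and
$|Y|=|\hat Y_{(2)}|\le2^{n/2}<2^{n-2}$. Otherwise $\hat Y$ is elementary
abelian, and so it is diagonal in some orthonormal basis.
\end{proof}

\subsection{The case $k=1$}

Lifts of two diagonal matrices commute in $\Spin(16)$ exactly when their
sets of entries $-1$ meet evenly. So $\GC$ is extraspecial of order
$2^{15}$. It has plus type, since its representation on the
$128$-dimensional space $(U_s)_1$ is orthogonal.

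Let $R\cong2^{1+14}_+$ be any subgroup of $\Eh$, with centre $\la z\ra$. The
$(-1)$-eigenspace of $z$ on $V_1$ has dimension $112$ or $128$, and this
dimension is a multiple of $2^7$. So $z$ has class $2B$, and $R/\la z\ra$ is
a subgroup of rank $14$ in $\PSO(16)$. By Lemmas~\ref{rank} and
\ref{diagonal}, $R=\GC(F)$ and $N(R)=G(F)$ for a frame $F$ with $k=1$. With
Corollary~\ref{orbits}, this proves (iii) for $k=1$.

\subsection{The case $k=2$}

We first check that $G$ satisfies the conditions. Let $K_1,K_2$ be the
factors which belong to the two blocks, and let $z_1\ne z_2$ be the two
Miyamoto involutions. The group $X_a=G\cap K_a$ is the preimage in
$\Spin(8)$ of the monomial subgroup of $\SO(8)$. It has shape
$[2\times2^{1+6}].\Sym_8$ and centre $\GD$, and $O_2(X_a)'=\la z_a\ra$. The
product $X_1X_2$ has index $2$ in $G$.

Take $g\in G\setminus X_1X_2$ and write $g^2=x_1x_2$ with $x_a\in X_a$.
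Since $g$ commutes with $g^2$, we have $gx_1g^{-1}\in x_2\GD$. So
$s=gx_1^{-1}$ has its square in $\GD$. This square commutes with $s$, so it
is $1$ or $z_1z_2$. Hence either $s$ or $sz_1$ is an involution.

Now let $X=X_1X_2\la s\ra$ be any group as in (iii). Put
$O_2(X_a)'=\la z_a\ra$, $E=\la z_1,z_2\ra$ and $R=O_2(X_1)O_2(X_2)$. Then
$E=Z(X_a)=R'$, $R/E\cong2^{12}$ and $|X|=|G|$. The subspace of $V_1$ on
which $z_1=z_2=-1$ has dimension
$$\tfrac14\bigl(248-2\,\mathrm{tr}(z_1)+\mathrm{tr}(z_1z_2)\bigr)
\in\{48,\,56,\,64,\,72\},$$
and its irreducible $R$-submodules have dimension $8\cdot8$. So its
dimension is $64$, which means that $E$ is $2B$-pure.

If $R$ contained an element interchanging the two factors of
$K/E=\PSO(8)^2$, then $(R\cap K)/E$ would embed in one factor. Its rank is
$11$, so this contradicts Lemma~\ref{rank}. Hence $R\le K$. By the same
lemma, $R/E$ is the product of its two projections, and $R$ is diagonal.
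Lemma~\ref{diagonal} gives $X\le N(R)=G(F)$, and the orders agree.

\subsection{The case $k=3$}

Let $\Spin(4)=\SL(2,\CC)^2$ act on the complex quaternions, with basis
$1,\mathbf i,\mathbf j,\mathbf k$. The diagonal matrices have preimage
$\{(q,\pm q)\mid q\in Q_8\}$. The monomial matrices whose permutation lies
in $O_2(\Sym_4)$ have preimage $Q_8\times Q_8$. Hence $\GC=2^{3+9}$ has
centre $Z=Z(K)\cong2^4$, with quotient $2^8$, and
$O_2(G)=Q_8^8/H_8=2^{4+16}$. This gives the entry in the table. By
Lemma~\ref{diagonal}, $G$ satisfies the conditions in (iii).

Let $X$ be any group with normal subgroups $R$ and $E$ as in (iii). As
$|X|=|G|$, it suffices by Lemma~\ref{diagonal} to show that $R$ is a
diagonal subgroup of $K=C(E)^0$. Let $Y$ be the image of $R\cap K$ in
$K/Z=\PGL(2,\CC)^8$. It is elementary abelian, so it lies in a product of
eight four-groups, one in each factor.

\smallskip
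{\it The group $R$ lies in $K$.} The quotient $R/(R\cap K)\cong2^m$ permutes
the factors by translations and centralizes $Y$. So
$2^{12}\le2^m\cdot2^4\cdot4^{8/2^m}$, which forces $m\le1$. Suppose that
$m=1$, and let $x\in R\setminus K$. Since $x^2\in Z$, the element $x$ acts
on $\SL(2,\CC)^8$ as an involution. For lifts $y,y_1$ of elements of
$R\cap K$, the elements $x(y)y^{-1}$ and $[y,y_1]$ are central, and hence
fixed by $x$. A central element fixed by $x$ is a union of lines from one
parallel class of $\FF_2^3$, and a union of two parallel lines lies in
$H_8$. So $|R'|\le2$, a contradiction.

\smallskip
{\it The group $Y$ is an even self-dual code} over the four-group, in the
sense of \cite{H}. The square of a lift of $y\in Y$ is the central word
given by the support of $y$. Since $\Phi(R)=E$, all weights in $Y$ are even.
Weight modulo $2$ is a nondegenerate quadratic form on $(2^2)^8$, and
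$|Y|\ge2^{12}/|Z|=2^8$. Hence $Y=Y^\perp$ and $Z\le R$. In particular
$Y^\perp$ has no element of weight one, so $Y$ projects onto each
four-group.

\smallskip
{\it The factors are paired.} Let $P\cong3^4$ be a Sylow $3$-subgroup of the
preimage in $X$ of the normal subgroup $3^4$ of
$X/O_2(X)\cong\Sym_3\wr\Sym_4$. By the Frattini argument, $N_X(P)$ acts
irreducibly on $P$. Since $9$ does not divide $|\AGL(3,2)|$, it follows that
$P\le K$. So $P$ normalizes each four-group. It acts faithfully on their
product, because four-groups are self-centralizing in $\PGL(2,\CC)$.

This product therefore has at least four isotypic components under $P$, and
$Y$ is the sum of its intersections with them. No component is a single
four-group, since $Y$ has no element of weight one. So there are four
components of two factors each, and $Y$ meets each of them in the graph of
an isomorphism. Any isomorphism between four-groups in $\PGL(2,\CC)$ is
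induced by conjugation. Hence $R$ is diagonal.

\subsection{The case $k=4$}

Following \cite{GH}, call $A\cong4^4$ a {\it $\GL(4,2)$-signalizer} if
$N(A)$ induces $\GL(4,2)$ on $A_{(2)}$.

\begin{lem}\label{four}\
\begin{enumerate}
\item[(a)] Let $A\cong4^4$ lie in a maximal torus $T$, with $A_{(2)}$
$2B$-pure. Then $C(A)=T$. If $7$ divides $|N(A)/T|$, then $N(A)/T$ has shape
$2.\GL(4,2)$ or $2.\AGL(3,2)$, and this shape determines $A$ up to
conjugacy.
\item[(b)] Every $\GL(4,2)$-signalizer satisfies the hypotheses of (a).
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Proposition~\ref{pure} we may fix $E=A_{(2)}$ and $T=C(E)^0=\h/L$.
Write $E=L_1/L$. As $E$ is maximal totally singular, $\sqrt2L_1$ is even and
unimodular, so it is again an $E_8$ lattice. Thus $\Aut(L_1)/\{\pm1\}$ is
the orthogonal group of the form $q(y)=(y,y)\bmod2$ on $L_1/2L_1$. The group
$N(E)/T=\Aut(L)\cap\Aut(L_1)$ is the stabilizer in $\Aut(L_1)$ of the
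maximal totally singular subspace $\Sigma=L/2L_1$.

Write $A=\Lambda/L$. Then $\Pi=2\Lambda/2L_1\cong A/E$ is a complement to
$\Sigma$, and it determines $A$. The space $\Sigma$ is dual to each of its
complements. So an isometry between two complements extends uniquely to an
isometry of $L_1/2L_1$ which preserves $\Sigma$. It follows that the
isometry type of $q|_\Pi$ determines $A$ up to conjugacy, that
$N(A)/T=2.O(\Pi,q)$, and that $C(A)=T$.

An isometry of order $7$ splits $\Pi$ as $\Pi_3\oplus\la p\ra$, and is
transitive on the nonzero vectors of the $3$-space $\Pi_3$. A quadratic form
on a $3$-space has a nontrivial zero, so $q$ vanishes on $\Pi_3$. The linear
form on $\Pi_3$ given by pairing with $p$ is invariant, so it vanishes too.
Thus $q|_\Pi$ is either zero or a nonzero linear form. The corresponding
groups $O(\Pi,q)$ are $\GL(4,2)$ and $\AGL(3,2)$.

(b) The involutions of $E=A_{(2)}$ are conjugate, so $E$ is $2B$-pure by
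Proposition~\ref{pure}. The $N(A)$-module $A/E$ is irreducible of order
$2^4$, while the $N(A)$-chief factors of $C(E)/C(E)^0$ have orders $2$ and
$2^6$. Hence $A\le C(E)^0$.
\end{proof}

Let $k=4$. The blocks are pairs, so the frame comes from a lattice frame,
and $G\le N$ by Proposition~\ref{lattice}. The group $A=\GC\cap T=M^*/L$ has
order $|M^*/M|^{1/2}=2^8$. By the same proposition, $A\cong4^4$,
$A_{(2)}=\GD$ and
$$S=G\cap T=\{h\in T\mid h^2\in A\}\cong2^4\times8^4.$$
Since $|\GC|=2^9$, we have $\GC=\la A,u\ra=2^{4+5}$, where $u$ inverts $T$.
The group $S$ induces all $2^8$ permutations within the blocks, so
$G/S=2.\AGL(3,2)$. This gives the entry in the table.

The group $A$ determines the lattice $M$. So $N(A)/T=W_X\cong G/S$, and
$N(A)=TG$. By Lemma~\ref{four}(a), the conditions in (iii) determine $A$ up
to conjugacy. The choices of $u$ are conjugate under $T$. Finally, $A$ is
generated by the elements of order $4$ in $\GC$. So $N(\GC)\le TG$, and
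$N(\GC)\cap T=S$ gives $N(\GC)=G$.

\subsection{The case $k=5$}

Here $\GC=\GD\cong2^5$, by order. Let $E=\{\chi\in\GD\mid\chi(\one)=1\}$,
$T=C(E)^0$ and $\tau=\tau_1$. Since $V_1^0=0$, the Lie algebra of $T$ is
$V^{\one}_1$. So $\tau$ inverts $T$. The group $G$ induces $\GL(4,2)$ on
$E$, and the kernel $B$ is the preimage of the translation group of
$H=\tau E$.

The image of $B$ in $C(E)/T\la\tau\ra\cong2^6$ is $G$-invariant and has
order at most $2^4$, so it is trivial. Thus $B=A\la\tau\ra$, where
$A=G\cap T$ has order $2^8$. An element $a\in A\setminus E$ translates $H$
by $a\tau a^{-1}\tau=a^2$, so $1\ne a^2\in E$. Hence $A\cong4^4$ is a
$\GL(4,2)$-signalizer, and $G/A\cong N(A)/T=2.\GL(4,2)$.

This extension does not split. The only irreducible representations of
$\GL(4,2)\cong\mathit{Alt}_8$ of degree at most $8$ have degrees $1$ and
$7$. So a complement would fix a primitive vector of $L$, and hence a
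nontrivial element of $T_{(2)}$. But the composition factors of $T_{(2)}$
are $E$ and its dual. This completes the table.

\smallskip
{\it Conjugacy in $\Eh$.} Let $X\le\Eh$ have both shapes listed in (iii).
The first shape gives a chief factor of order $2^4$, and this must be a
section of the normal subgroup $4^4$ of the second. So that subgroup is a
$\GL(4,2)$-signalizer, and by Lemma~\ref{four} we may assume that it is $A$.
As $N(A)/T$ is nonsplit, $X$ maps onto it, and $X\cap T=A$. After
conjugation by an element of $T$, we have $\tau\in X$.

Put $S=\{h\in T\mid h^2\in A\}$. Then $X/B$ and $G/B$ are complements to
$SB/B\cong S/A$ in $N(B)/B=SG/B$. The composition factors of $S/A$ are
$T_{(2)}/E$ and $A/E$, both of dimension $4$. Since
$H^1(\GL(4,2),\FF_2^4)=0$ for the natural module and its dual \cite{B}, the
two complements are conjugate. So $X=gGg^{-1}$ for some $g\in\Eh$.

\smallskip
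{\it Conjugacy in $N(\GD)$.} If $X\le N(\GD)$, then $G$ normalizes the
$2B$-pure group $\hat E=g^{-1}\GD g$. It remains to show that $\hat E=\GD$.
The $2$-group $A$ fixes a nontrivial element of $\hat E$, and this lies in
$C(A)=T$. So $E_1=\hat E\cap T$ is a nonzero proper $G$-submodule of
$T_{(2)}$, and it has order $2^4$. The image of $\hat E$ in
$C(E_1)/T\cong2^{1+6}$ has order $2$ and is $G$-invariant, so it is the
centre. Thus $\hat E=E_1\la h\tau\ra$ with $h\in T$.

Now $\hat E$ contains $[h\tau,A]=E$, so $E_1=E$. The coset $hE$ is fixed by
$G$. In particular it is fixed by $\tau$, so it lies in $T_{(2)}A/E$. This
module has no trivial composition factor. Hence $h\in E$ and $\hat E=\GD$.
The Main Theorem is proved. \qed

\section{Appendix: the three amendments}

\subsection{The case $k=2$}

Let $X_1$ and $X_2$ be the images in $C(t)$ of the monomial subgroups of the
two copies of $\Spin(8)$ which belong to $\CC^{16}=\CC^8\oplus\CC^8$. The
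permutation matrix which exchanges the two summands has eight eigenvalues
$-1$, so it lifts to an involution $s$. The group $X=X_1X_2\la s\ra$
satisfies all the conditions in (iii) except the last, and these are the
conditions of \cite{GH}. But $O_2(X)'=\la t\ra$, whereas $|O_2(G)'|=4$. So
$X$ is not isomorphic to $G$.

\subsection{The case $k=3$}

Let $Y$ be the monomial subgroup of $\SO(4)$, and let $X\le C(t)$ be the
preimage of the image of $Y\wr\Sym_4$ in $\PSO(16)$. The quaternion
description of $\Spin(4)$ shows that $X$ has the same shapes as $G$, if a
symbol $2^{a+b}$ records only the orders of the layers.

The lifts of the matrices which are $-1$ on an even number of the four
blocks, and $1$ on the others, form a normal subgroup $E\cong2^3$. Its
involutions have trace $-8$ on $V_1$. So $X$ satisfies the conditions of
\cite{GH}. However, $X$ centralizes the $2B$ involution $t\in Z(O_2(X))$.
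The $2B$ involutions of $Z(O_2(G))$ are those of $\GD$, and $G$ fixes none
of them. So $X$ is not conjugate to $G$.

\subsection{The case $k=4$}

It is asserted in \cite{GH} that $G\le G_1=N(\la A_1,u_1\ra)$, where $A_1$
is a $\GL(4,2)$-signalizer and $u_1$ inverts the torus $T_1=C(A_1)$. Such a
group $G_1$ is indeed unique up to conjugacy, by Lemma~\ref{four}. Suppose
that it contains $G$.

The character group of $S=G\cap T$ is $L/2M$, and $2M$ has minimal norm
$16$. So the $240$ roots restrict to distinct nontrivial characters of $S$.
Since root vectors are nilpotent, $\h$ is the only $S$-invariant Cartan
subalgebra. Hence $T_1=T$, and the squares of the elements of $S$ lie in
$A_1$. These squares form $A=\GC\cap T$, so $A=A_1$. This contradicts
$N(A)/T=2.\AGL(3,2)$.

\begin{thebibliography}{DGH}

\bibitem[B]{B} G.~W.~Bell, On the cohomology of the finite special linear
groups I, J.~Algebra 54 (1978), 216--238.

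\bibitem[CG]{CG} A.~M.~Cohen and R.~L.~Griess, Jr., On finite simple
subgroups of the complex Lie group of type $E_8$, Proc.\ Sympos.\ Pure
Math.\ 47, Part 2 (1987), 367--405.

\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane, Self-dual codes over the
integers modulo $4$, J.~Combin.\ Theory Ser.~A 62 (1993), 30--45.

\bibitem[DGH]{DGH} C.~Dong, R.~L.~Griess, Jr.\ and G.~H\"ohn, Framed vertex
operator algebras, codes and the moonshine module, Comm.\ Math.\ Phys.\ 193
(1998), 407--448.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, Generalized Vertex Algebras and
Relative Vertex Operators, Birkh\"auser, 1993.

\bibitem[DMZ]{DMZ} C.~Dong, G.~Mason and Y.~Zhu, Discrete series of the
Virasoro algebra and the moonshine module, Proc.\ Sympos.\ Pure Math.\ 56,
Part 2 (1994), 295--316.

\bibitem[DN]{DN} C.~Dong and K.~Nagatomo, Automorphism groups and twisted
modules for lattice vertex operator algebras, Contemp.\ Math.\ 248 (1999),
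117--133.

\bibitem[FFR]{FFR} A.~J.~Feingold, I.~B.~Frenkel and J.~F.~X.~Ries, Spinor
Construction of Vertex Operator Algebras, Triality, and $E_8^{(1)}$,
Contemp.\ Math.\ 121, 1991.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, Vertex Operator
Algebras and the Monster, Academic Press, 1988.

\bibitem[G91]{G91} R.~L.~Griess, Jr., Elementary abelian $p$-subgroups of
algebraic groups, Geom.\ Dedicata 39 (1991), 253--305.

\bibitem[G98]{G98} R.~L.~Griess, Jr., A vertex operator algebra related to
$E_8$ with automorphism group $O^+(10,2)$, in: The Monster and Lie Algebras,
de Gruyter, 1998.

\bibitem[GH]{GH} R.~L.~Griess, Jr.\ and G.~H\"ohn, Virasoro frames and their
stabilizers for the $E_8$ lattice type vertex operator algebra,
arXiv:math/0101054 (January 2001).

\bibitem[H]{H} G.~H\"ohn, Self-dual codes over the Kleinian four group,
Math.\ Ann.\ 327 (2003), 227--255.

\bibitem[LS1]{LS1} C.~H.~Lam and H.~Shimakura, Frame stabilizers for framed
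vertex operator algebras associated to lattices having $4$-frames,
arXiv:0905.4769.

\bibitem[LS2]{LS2} C.~H.~Lam and H.~Shimakura, Classification of holomorphic
framed vertex operator algebras of central charge $24$, arXiv:1209.4677.

\bibitem[LY1]{LY1} C.~H.~Lam and H.~Yamauchi, On the structure of framed
vertex operator algebras and their pointwise frame stabilizers,
arXiv:math/0605176.

\bibitem[LY2]{LY2} C.~H.~Lam and H.~Yamauchi, A characterization of the
moonshine vertex operator algebra by means of Virasoro frames,
arXiv:math/0609718.

\bibitem[M]{M} M.~Miyamoto, Representation theory of code vertex operator
algebra, J.~Algebra 201 (1998), 115--150.

\end{thebibliography}
\end{document}
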